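\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\ZFC{\mathsf{ZFC}}
\newcommand\GBC{\mathsf{GBC}}
\newcommand\GBc{\mathsf{GBc}}
\newcommand\KM{\mathsf{KM}}
\newcommand\Ord{\mathrm{Ord}}
\newcommand\Add{\mathrm{Add}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\len}{len}
\newcommand\rlzn[2]{#1\text{-}\mathfrak{Re}(#2)}
\newcommand\X{\mathcal X}
\newcommand\Y{\mathcal Y}
\newcommand\Uc{\mathcal U}
\newcommand\W{\mathcal W}
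\newcommand\K{\mathcal K}
\newcommand\Lc{\mathcal L}
\newcommand\pow{\mathcal P}
\newcommand\Ef{\mathfrak E}
\newcommand\Ff{\mathfrak F}
\newcommand\Tb{\mathbb T}
\newcommand\Pb{\mathbb P}
\newcommand\Qb{\mathbb Q}
\newcommand\Cb{\mathbf C}
\newcommand\rest{\mathbin\upharpoonright}
\newcommand\cat{{}^\smallfrown}
\newcommand\forces{\Vdash}

\title{A Countable Model of Set Theory Is Determined by\\ the Order of Its Second-order Realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The collections of classes which expand a countable model $M$ of $\ZFC$ to a model of $\GBC$ are partially ordered by inclusion. Williams asked about the theory of this order. This paper shows that the order loses no information about $M$. First, every isomorphism between the orders belonging to two countable models is induced by a unique isomorphism of the models. In particular, the order is rigid when $M$ is transitive. Second, a countable model of $\KM$, or of any extension of $\GBC$ preserved by Cohen forcing, is determined by the order of its extensions with the same sets. Third, a relation on the $\GBC$-realizations for $M$ is first-order definable from inclusion if and only if it is third-order definable over $M$. So the theory of the order is computably isomorphic to the third-order theory of $M$, which answers Williams's question.
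\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\begin{flushright}
\begin{minipage}{0.55\textwidth}\small
Whenever you have to do with a structure-endowed entity $\Sigma$ try to determine its group of automorphisms \dots

\hfill Hermann Weyl
\end{minipage}
\end{flushright}

A model of $\ZFC$ does not say what its classes are. The theories descending from von Neumann's work treat classes as objects, and one universe of sets can typically be supplied with classes in many ways. The best known of these theories are G\"odel--Bernays set theory with Global Choice, $\GBC$, and Kelley--Morse set theory, $\KM$. Following Williams \cite{Wil}, call $\X\subseteq\pow(M)$ a \emph{$T$-realization} for $M$ if $(M,\X)\models T$, and write $\rlzn TM$ for the set of $T$-realizations ordered by inclusion.

For countable $M$ this order is complicated. Mostowski \cite{Mos} showed that realizations need not have a common upper bound, and his construction was developed further in \cite{HHKVW}. Williams \cite[section 1.5]{Wil} showed that every countable partial order embeds into $\rlzn\GBC M$, that countable realizations have both dense and minimal extensions, and that there is a least realization exactly when $M$ has a definable global well-order. The last of these is the only property of $M$ that I know to have been read off the order. Williams asked what the theory of the order is, with or without predicates for the countable realizations and for the \emph{principal} ones, those generated by a single class.

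It turns out that all of $M$ can be read off the order. The models below may be ill-founded, even $\omega$-nonstandard, and nothing is assumed about the definability of the order isomorphisms.

\begin{theorem}\label{thm:A}
Let $M$ and $N$ be countable models of $\ZFC$. Every isomorphism from $\rlzn\GBC M$ to $\rlzn\GBC N$ is induced by exactly one isomorphism from $M$ to $N$. The same is true for the orders of countable realizations, and for the orders of principal realizations. In particular, $\operatorname{Aut}(\rlzn\GBC M)\cong\operatorname{Aut}(M)$.
\end{theorem}

The order also determines the classes, and it does so for strong theories as well.

\begin{theorem}\label{thm:B}
Let $T\supseteq\GBC$ be a second-order set theory preserved by forcing with $\Add(\Ord,1)$, and let $(M,\X)$ and $(N,\Y)$ be countable models of $T$. Every isomorphism
\[
\{\Uc\in\rlzn TM:\Uc\supseteq\X\}\longrightarrow\{\Uc\in\rlzn TN:\Uc\supseteq\Y\}
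\]
is induced by exactly one isomorphism from $(M,\X)$ to $(N,\Y)$. Moreover, $\rlzn TM\cong\rlzn TN$ implies $M\cong N$, and if $M$ is rigid, for instance transitive, then $\rlzn TM$ is rigid.
\end{theorem}

The hypothesis on $T$ holds for $\GBC$, for $\GBC+\Pi^1_k\text{-}\mathsf{CA}$, for $\KM$, and for $\KM$ with Class Collection \cite[section 1.3]{Wil}. It also holds for $\GBC+\mathsf{ETR}$ \cite{HW}.

The third theorem answers Williams's question. By a third-order formula over $M$ I mean a formula of the structure $(M,\pow(M),\pow(\pow(M)))$ with its membership relations.

\begin{theorem}\label{thm:C}
Let $M\models\ZFC$ be countable. A relation on $\rlzn\GBC M$ is first-order definable from $\subseteq$ without parameters if and only if it is third-order definable over $M$ without parameters. The translations in both directions are computable and do not depend on $M$.
\end{theorem}

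\begin{corollary}
The theory of $\rlzn\GBC M$ is computably isomorphic to the third-order theory of $M$. Two such orders are elementarily equivalent if and only if the underlying models have the same third-order theory. The countable realizations, the principal realizations, and the $\KM$-realizations are each definable from inclusion alone.
\end{corollary}

The closest precedents concern the Turing degrees. Slaman and Woodin \cite{SW86,SW05} developed a coding of countable relations, represented automorphisms by definable maps on reals, and related rigidity to definability. Rigidity was proved in a recent preprint of OpenAI \cite{OAI}. From this line of work I take the general plan of representing an isomorphism by Borel maps, making reductions uniform by Baire category, and composing the uniform reductions. Recovering an arbitrary object from generic ones goes back to Jockusch and Posner \cite{JP}. No theorem about the Turing degrees is used, however. The new difficulty is that $M$ and $N$ share no ordinals along which to iterate a reduction, so that a correspondence between their elements must itself be extracted from the order. Once it has been found, an internal categoricity argument like those of Enayat \cite{Ena} and V\"a\"an\"anen \cite{Vaa} turns it into an isomorphism.

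Section \ref{sec:prelim} collects what is needed about Cohen forcing. Section \ref{sec:borel} shows that an arbitrary order isomorphism is controlled on generics by Borel maps. Section \ref{sec:transfer}, the heart of the paper, builds a copy of $M$ inside $N$. Section \ref{sec:recover} proves theorems \ref{thm:A} and \ref{thm:B}, and section \ref{sec:def} proves theorem \ref{thm:C}. A short coda lists some questions.

\section{Realizations, generics, and trees}\label{sec:prelim}

Throughout, $M$ and $N$ are countable models of $\ZFC$. The words \emph{set} and \emph{ordinal}, and the symbols $V$ and $\Ord$, refer to the model at hand. Countability, definability, and topology are meant externally. A \emph{class} is any subset of the model, and a relation is identified with the class of its tuples. As usual $\Def(M;\mathcal A)$ consists of the classes first-order definable from set parameters and finitely many members of $\mathcal A$. For a map $f$ and a relation $R$, the coordinatewise image is $f''R$.

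\emph{Realization} by itself means $\GBC$-realization. A \emph{base} is a countable realization of $\GBc$, which is $\GBC$ without Global Choice. For instance, $\Def(M)$ is a base. A directed union of realizations is a realization. A nonempty family of realizations with a lower bound has its intersection as its meet. If it has an upper bound, then its join is the closure of its union under definability.

Let $\Tb$ be the tree $2^{<\Ord}$ of the model, and let $\Tb_s$ consist of the nodes extending $s$. A \emph{branch} is a function $D:\Ord\to2$ whose restrictions to ordinals are all sets. A branch need not belong to any realization.

\begin{observation}\label{obs:branches}
Let $\X\subseteq\Uc$ be realizations. Each $A\in\Uc$ is interdefinable with a branch, using a parameter from $\X$. Also, $A\in\Def(M;D)$ for some branch $D\in\Uc$.
\end{observation}

\begin{proof}
Take a bijection $w:\Ord\to V$ in $\X$. For the first statement use $w^{-1}[A]$. For the second, code this class together with $\{(\alpha,\beta):w(\alpha)\in w(\beta)\}$, whose Mostowski collapse is $w$.
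\end{proof}

\subsection{Cohen spaces}

An \emph{index class} is a definable class $I$ into which $\Ord$ definably injects. Let $\Pb_I$ be the forcing whose conditions are the set functions with domain included in $I$ and arbitrary values. Over $\GBC$ all these forcings are equivalent to $\Add(\Ord,1)$.

The \emph{Cohen space} $\Cb(I)=\Cb_M(I)$ consists of the functions $x:I\to M$ whose restrictions to sets are sets. Its basic open sets are $[p]=\{x:p\subseteq x\}$ for $p\in\Pb_I$. Cutting $I$ along a cofinal $\omega$-sequence of ranks exhibits $\Cb(I)$ as a product of countable discrete spaces, and it is a perfect Polish space. A finite product of Cohen spaces is the Cohen space of the disjoint union of the index classes. Let $x+z$ be the pointwise symmetric difference of $x$ and $z$. For fixed $z$, the map $x\mapsto x+z$ is a homeomorphism.

A point $x$ is \emph{generic} over a base $\X$ if it extends a member of each dense subclass of $\Pb_I$ in $\X$. Comeager many points are generic, and for these we put $\X[x]=\Def(M;\X,x)$. For any class $\tau$ and any $x$ put
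\[
\tau^x=\{m:(m,p)\in\tau\text{ for some condition }p\subseteq x\}.
\]
Write $p\forces m\in\tau$ if $\{q:(m,q)\in\tau\}$ is predense below $p$. This is first-order in $\tau$, and it holds if and only if $m\in\tau^x$ for comeager many $x\in[p]$.

\begin{fact}\label{fact:cohen}
Let $\X$ be a base.
\begin{enumerate}
\item If $x$ is generic over $\X$ then $\X[x]=\{\tau^x:\tau\in\X\}$ is a realization properly extending $\X$, and the forcing theorem holds.
\item A pair $(x,y)$ is generic over $\X$ if and only if $x$ is generic over $\X$ and $y$ is generic over $\X[x]$. If $x$ is generic over $\X$ and $z\in\X\cap\Cb(I)$, then $x+z$ is generic over $\X$.
\item If a class $A$ is not in $\X$, then $A\notin\X[x]$ for comeager many $x$.
\item If $\K,\K'\subseteq\X$ are bases, $x\in\Cb(I)$ is generic over $\X$, and $J,J'\subseteq I$ are definable, then
\[
\K[x\rest J]\cap\K'[x\rest J']=(\K\cap\K')[x\rest(J\cap J')].
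\]
\end{enumerate}
\end{fact}

\begin{proof}
Items (1) and (2) are standard. The forcing is ${<}\kappa$-closed for every $\kappa$, so it adds no sets and preserves $\GBc$; see \cite[sections 1.3 and 1.4]{Wil}. Global Choice holds in $\X[x]$ because $x$ maps the definable copy of $\Ord$ onto $V$.

(3) If the Borel set $\{x:\tau^x=A\}$ is nonmeager, then it is comeager in some $[p]$. Then $A=\{m:p\forces m\in\tau\}$, which is impossible for $\tau\in\X$.

(4) Suppose $p\subseteq x$ forces $\tau=\rho$, where $\tau\in\K$ mentions only conditions on $J$ and $\rho\in\K'$ only conditions on $J'$. If $q\supseteq p$ forces $m\in\tau$, then so does $p\cup(q\rest J)$. This condition therefore forces $m\in\rho$, and hence so does $p\cup(q\rest(J\cap J'))$. So $\tau^x$ is the value of the name
\[
\{(m,r):\dom r\subseteq J\cap J',\ r\text{ is compatible with }p,\ p\cup r\forces m\in\tau\}.
\]
Replacing $\tau$ by $\rho$ does not change this name, so it lies in $\K\cap\K'$. The other inclusion is clear.
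\end{proof}

I will use the Kuratowski--Ulam theorem \cite[8.41]{Kec} freely: a Borel subset of a product of Polish spaces is comeager if and only if comeager many of its sections are comeager.

\subsection{Labeling the tree}

A generic labeling of $\Tb$ turns every branch into a generic. For $h\in\Cb(\Tb)$ and a branch $D$ define $h*D\in\Cb(\Ord)$ by
\[
(h*D)(\alpha)=h(D\rest\alpha).
\]
Write $h_s=h\rest\Tb_s$. Given also $e\in\Cb(\Ord)$, the \emph{masked labeling} $h'$ is defined by $h'(t)=h(t)\mathbin\triangle e(\len t)$.

\begin{lemma}\label{lem:label}
Let $h\in\Cb(\Tb)$ be generic over a base $\X$, and let $D$ be any branch.
\begin{enumerate}
\item $h*D$ is generic over $\X$.
\item $D$ is definable from $h$ and $h*D$.
\item For each node $s\subseteq D$, the function $h*D$ is definable from $h_s$ and $D$.
\item If $(h,e)$ is generic over $\X$ then so is $(h',e)$, and $(h*D)+(h'*D)=e$.
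\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $E\in\X$ be open and dense in $\Pb_\Ord$. It suffices to see that densely many $p\in\Pb_\Tb$ have a domain of the form $2^{<\gamma}$ and satisfy $\langle p(t\rest\alpha):\alpha<\gamma\rangle\in E$ for all $t\in2^\gamma$. Start with a condition $p$ with domain $2^{<\beta}$. For each $s\in2^\beta$ choose $q_s\in E$ extending $\langle p(s\rest\alpha):\alpha<\beta\rangle$. By Collection and Choice we can do this so that all $q_s$ have the same domain $\gamma$. Now extend $p$ by giving $t$ the value $q_{t\rest\beta}(\len t)$ whenever $\beta\le\len t<\gamma$.

(2) By density, $h$ is injective on $2^\alpha$ for unboundedly many $\alpha$. For such $\alpha$, the value $(h*D)(\alpha)$ determines $D\rest\alpha$.

(3) The part of $h*D$ below $\len s$ is a set.

(4) Apply fact \ref{fact:cohen}(2) over $\X[e]$. The equation is immediate.
\end{proof}

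\section{What an isomorphism does to generics}\label{sec:borel}

Theorems \ref{thm:A} and \ref{thm:B} will come from a single statement which mentions no theory beyond $\GBC$.

\begin{definition}
A family $\Ef$ of countable realizations for $M$ is \emph{Cohen closed} if $\X[x]\in\Ef$ whenever $\X\in\Ef$ and $x$ is generic over $\X$.
\end{definition}

For an isomorphism $\sigma:M\to N$ write $\sigma\Uc=\{\sigma''A:A\in\Uc\}$.

\begin{theorem}\label{thm:master}
Let $\Ef$ and $\Ff$ be Cohen closed families for $M$ and $N$, and let $\pi:\Ef\to\Ff$ be an order isomorphism. For each $\X\in\Ef$ there is a unique isomorphism $\sigma:M\to N$ such that $\pi(\Uc)=\sigma\Uc$ for all $\Uc\in\Ef$ extending $\X$.
\end{theorem}

Fix $\Ef$, $\Ff$, and $\pi$ until the end of the proof in section \ref{sec:recover}. Every statement about $\pi$ has a mirror image about $\pi^{-1}$. Note that the families need not be closed under intersections, nor under the joins which exist among all realizations.

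If $\Uc\in\Ef$ and $g$ is generic over $\pi(\Uc)$, put
\[
\Uc\langle g\rangle=\pi^{-1}\bigl(\pi(\Uc)[g]\bigr).
\]
This is a proper extension of $\Uc$. We do not yet know that it is a forcing extension, or even that one class generates it over $\Uc$. But such extensions do intersect as forcing extensions would.

\begin{lemma}\label{lem:meet}
Let $\Uc\in\Ef$. For comeager many pairs $(g_0,g_1)$ in any product of two Cohen spaces of $N$, we have $\Uc\langle g_0\rangle\cap\Uc\langle g_1\rangle=\Uc$.
\end{lemma}

\begin{proof}
Fix $(h^0,h^1)\in\Cb_M(\Tb)^2$ generic over $\Uc$, and let $(g_0,g_1)$ be generic over $\pi(\Uc[h^0,h^1])$. By observation \ref{obs:branches} it suffices to consider a branch $D$ in the intersection. Let $h$ be $h^0$ or $h^1$. By lemma \ref{lem:label}(1), $\Uc[h*D]$ belongs to $\Ef$. It is included in both $\Uc[h]\langle g_0\rangle$ and $\Uc[h]\langle g_1\rangle$, since these contain $h$ and $D$. Therefore
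\[
\pi(\Uc[h*D])\subseteq\pi(\Uc[h])[g_0]\cap\pi(\Uc[h])[g_1]=\pi(\Uc[h]).
\]
So $h*D\in\Uc[h]$, and $D\in\Uc[h]$ by lemma \ref{lem:label}(2). Thus $D\in\Uc[h^0]\cap\Uc[h^1]=\Uc$.
\end{proof}

\begin{corollary}\label{cor:avoid}
Let $\Uc\in\Ef$. If $A\subseteq M$ is not in $\Uc$, then $A\notin\Uc\langle g\rangle$ for comeager many $g$. If $B\subseteq N$ is not in $\pi(\Uc)$, then $B\notin\pi(\Uc[x])$ for comeager many $x$.
\end{corollary}

\begin{proof}
Let $S$ be the set of generic $g$ with $A\in\Uc\langle g\rangle$. By the lemma, $S\times S$ is included in a meager Borel set. Comeager many sections of that set are meager. If $S$ were nonmeager, one of those sections would be taken at a point of $S$, and so would include $S$, which is absurd. The second statement is the mirror image of the first.
\end{proof}

We can now bound $\pi$ on generics by Borel maps. Here $\pow(N)$ has the product topology.

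\begin{lemma}\label{lem:borel}
Let $\X\in\Ef$ and let $I$ be an index class of $M$. There are Borel maps $F_i:\Cb_M(I)\to\pow(N)$, for $i<\omega$, such that $\pi(\X[x])\subseteq\{F_i(x):i<\omega\}$ for comeager many $x$.
\end{lemma}

\begin{proof}
Let $\Y=\pi(\X)$. Choose $(h,e)\in\Cb_N(\Tb)\times\Cb_N(\Ord)$ generic over $\Y$, and let $h'$ be the masked labeling. Put
\[
\W=\X\langle h,e\rangle,\qquad\W'=\X\langle h'\rangle,\qquad\W_s=\X\langle h_s\rangle\quad(s\in\Tb^N).
\]
There are only countably many nodes. So by lemma \ref{lem:meet} we can make the choice so that $\W_s\cap\W_t=\X$ whenever $s$ and $t$ are incompatible. Note that $\W'\subsetneq\W$, because $e\notin\Y[h']$.

Let $x$ be generic over $\W$ and let $A\in\pi(\X[x])$ be a branch. I claim that $h*A\notin\pi(\X[x])$. Otherwise $\pi(\W'[x])$ contains $h'$, $A$, and $h*A$. By lemma \ref{lem:label}(4) it then contains $e$, and hence $h$. So $\W\subseteq\W'[x]$. But $\W\cap\W'[x]=\W'$ by fact \ref{fact:cohen}(4), a contradiction.

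By lemma \ref{lem:label}(1), $\X\langle h*A\rangle$ is defined, and by the claim it contains a class $B\notin\X[x]$. If $s\subseteq A$, then $\pi(\W_s[x])$ contains $h_s$ and $A$, hence $h*A$. Thus $B\in\W_s[x]$. If $t\not\subseteq A$, then $t$ is incompatible with $s=A\rest\len t$. So $\W_s[x]\cap\W_t[x]=\X[x]$, and $B\notin\W_t[x]$. Writing $B=\tau^x$ with $\tau\in\W$, we have shown that
\[
A=\bigcup\{s\in\Tb^N:\tau^x=\rho^x\text{ for some }\rho\in\W_s\}.
\]
For each of the countably many $\tau$, the right side is a Borel function of $x$. These functions cover the branches in $\pi(\X[x])$. Composing them with the countably many first-order definitions over $N$ covers all of its classes, by observation \ref{obs:branches}.
\end{proof}

\section{Moving classes across an isomorphism}\label{sec:transfer}

The aim of this section is to copy $M$ into $N$ in a way that follows $\pi$. This will require passing to an extension of $\X$. The first clause below records the freedom in choosing that extension, which will later let us return to $\X$.

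\begin{proposition}\label{prop:copy}
Let $\X\in\Ef$ and let $\W_0,\W_1\in\Ef$ extend $\X$. Let $A\subseteq M$ and $B\subseteq N$ satisfy $A\notin\X$ and $B\notin\pi(\X)$. Then there are $\X'\supseteq\X$ in $\Ef$ and an injection $j:M\to N$ with the following properties.
\begin{enumerate}
\item $A\notin\X'$ and $B\notin\pi(\X')$. For each $i<2$, the realizations $\X'$ and $\W_i$ have a common upper bound in $\Ef$.
\item If $\Uc\in\Ef$ extends $\X'$ and $R\in\Uc$ is a binary relation, then $j''R\in\pi(\Uc)$.
\end{enumerate}
\end{proposition}

Here is the idea. A generic $g$ on the side of $N$ yields a new branch on the side of $M$. Changing $g$ on a set changes the branch, and two different branches split at a node of $M$. So pairs of conditions of $N$ can serve as names for elements of $M$. We must show that relations between the named elements can be decided on the side of $N$. We do this by running a four-step computation in $M$, whose steps $N$ can follow with fixed formulas.

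\subsection{Typical points}

Fix $\X\in\Ef$, and fix a countable elementary submodel $H$ of a large $H_\theta$ containing $M$, $N$, $\Ef$, $\Ff$, $\pi$, and $\X$. A point of a Polish space in $H$ is \emph{typical} if it lies in every comeager subset of the space which belongs to $H$. Comeager many points are typical. The Baire property and the Kuratowski--Ulam theorem give the following.
\begin{itemize}
\item[(T1)] If a Borel set in $H$ contains a typical point $z$, then it contains all typical points in some neighborhood of $z$. Hence Borel maps in $H$ are continuous on the typical points.
\item[(T2)] A map in $H$ under which comeager sets have comeager preimages sends typical points to typical points. This applies to continuous open maps. It also applies to Borel maps $(x,g)\mapsto(S(x,g),r(g))$ such that $r$ is continuous and open and each $S(\cdot,g)$ is a homeomorphism.
\item[(T3)] If $g$ is typical, then $(x,g)$ is typical for comeager many $x$.
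\end{itemize}

\begin{lemma}\label{lem:typical}
Let $x$ be a typical point of a Cohen space of $M$.
\begin{enumerate}
\item Every $A\in\pi(\X[x])$ is $\Phi(x)$ for some Borel map $\Phi\in H$.
\item If moreover $A$ is a branch not in $\pi(\X)$, then $\Phi$ can be chosen so that all its fibers are meager and all its values are branches.
\item If $g\in\Cb_N(\Ord)$ and $(x,g)$ is typical, then $g$ is generic over $\pi(\X[x])$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By elementarity $H$ contains maps $F_i$ as in lemma \ref{lem:borel}.

(2) The map $\Phi$ has only countably many nonmeager fibers, and the corresponding values all lie in $H$. But $A\notin H$, since otherwise corollary \ref{cor:avoid} and typicality would give $A\notin\pi(\X[x])$. So $x$ is outside the Borel set of points whose fiber is nonmeager or whose value is not a branch. On that set, redefine $\Phi$ to agree with some Borel injection in $H$ into the branches.

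(3) Consider the pairs $(x',g')$ such that $g'$ meets every $F_i(x')$ which is a dense class of conditions. They form a Borel set in $H$ with a comeager section at every $x'$.
\end{proof}

\subsection{Names for nodes}

Let $g\in\Cb_N(\Ord)$ be typical. There is a branch in $\X\langle g\rangle\setminus\X$. By the mirror image of lemma \ref{lem:typical}, there is a Borel map $Z\in H$ from $\Cb_N(\Ord)$ to the branches of $M$ which has meager fibers and satisfies
\[
Z(g)\in\X\langle g\rangle.
\]
For $\beta\in\Ord^N$ let $\Qb_\beta$ be the class of conditions in $\Pb_\Ord^N$ with domain disjoint from $\beta$. Let $g/p$ be the result of overwriting $g$ with the condition $p$. It is typical by (T2). Write $Z_p=Z(g/p)$. Define a partial function $\delta$ from pairs of conditions to $\Tb^M$ by
\[
\delta(p,q)=s\quad\Longleftrightarrow\quad s\cat0\subseteq Z_p\text{ and }s\cat1\subseteq Z_q.
\]

\begin{lemma}\label{lem:unbounded}
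For each $\beta$, the values of $\delta$ on $\Qb_\beta^2$ have lengths unbounded in $\Ord^M$.
\end{lemma}

\begin{proof}
Fix $\alpha\in\Ord^M$. By (T1) we may increase $\beta$ so that all $Z_p$ with $p\in\Qb_\beta$ agree below $\alpha$. It remains to see that they are not all equal. Because $Z$ has meager fibers, some typical $g'\in[g\rest\beta]$ has $Z(g')\ne Z(g)$. The points $g/p$ with $p\in\Qb_\beta$ are dense in $[g\rest\beta]$. So by (T1) one of them has $Z_p\ne Z(g)=Z_\emptyset$.
\end{proof}

For $R\subseteq\Tb^M\times\Tb^M$ define a class of $N$ by
\[
R_\beta=\{(p_1,p_2,p_3,p_4)\in\Qb_\beta^4:(\delta(p_1,p_2),\delta(p_3,p_4))\in R\},
\]
where both values of $\delta$ are required to exist.

\begin{lemma}[Transfer lemma]\label{lem:transfer}
Let $\Uc\in\Ef$ extend $\X\langle g\rangle$, and let $R\in\Uc$ be a relation on $\Tb^M$. Then $R_\beta\in\pi(\Uc)$ for all sufficiently large $\beta$.
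\end{lemma}

\begin{proof}
It is enough to find one such $\beta$, as the later $R_\gamma$ are definable from $R_\beta$. For a branch $D$ of $M$ define four subclasses of $\Tb\times\Tb$:
\begin{align*}
E_1(D)&=\{(s,t):s\cat0\subseteq D\},&E_2(D)&=\{(s,t):s\cat1\subseteq D\},\\
E_3(D)&=\{(s,t):t\cat0\subseteq D\},&E_4(D)&=\{(s,t):t\cat1\subseteq D\}.
\end{align*}
Then $\bar p=(p_1,\dots,p_4)$ is in $R_0$ if and only if $R$ meets $\bigcap_iE_i(Z_{p_i})$. We test this by permuting registers, in the manner of a branching program \cite{Bar}.

\medskip\noindent\emph{The computation.}
A \emph{state} is a point $x=(y_0,\dots,y_4,h)$ of the Cohen space $\Cb_M(\Tb\times\Tb)^5\times\Cb_M(\Tb)$. For $1\le i\le4$ and $g'\in\Cb_N(\Ord)$, let $S_i(x,g')$ be the state obtained by exchanging the values of $y_{i-1}$ and $y_i$ at all coordinates in $E_i(Z(g'))$. Each $S_i$ is a Borel map in $H$, and each $S_i(\cdot,g')$ is a homeomorphism.

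Fix a bijection $w:\Ord\to V$ in $\X$. The \emph{output} of a state is $o(x)=h*D$, where $D$ is the branch given by $D(\alpha)=1$ if and only if $w(\alpha)$ belongs to the graph of $y_4$. The map $o$ is continuous and open, and it belongs to $H$.

For a state $x$ and a tuple $\bar p\in\Qb_0^4$ put
\[
x^{\bar p}_0=x,\qquad x^{\bar p}_i=S_i(x^{\bar p}_{i-1},g/p_i).
\]
Let $\tilde x$ be $x$ with $y_0$ replaced by $y_0+\chi_R$, where $\chi_R$ is the characteristic function of $R$. So $x$ and $\tilde x$ differ only in register $0$, and there exactly on $R$. The original value of $y_0$ at a coordinate ends up in register $4$ precisely when that coordinate lies in all four classes $E_i(Z_{p_i})$. Therefore
\begin{equation}\label{eq:registers}
\bar p\in R_0\quad\Longleftrightarrow\quad x_4^{\bar p}\text{ and }\tilde x_4^{\bar p}\text{ differ in register }4.
\end{equation}

\medskip\noindent\emph{Choosing the initial state.}
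Choose $x$ with the following properties.
\begin{itemize}
\item[(a)] Both $(x,g)$ and $(\tilde x,g)$ are typical.
\item[(b)] $x$ is generic over $\Uc$, and every $R_\beta$ which lies in $\pi(\Uc[x])$ lies in $\pi(\Uc)$.
\item[(c)] For every Borel map $F:\Cb_M(\Ord)\to\pow(N)$ in $H$ with meager fibers, and every $\bar p$,
\[
\bar p\in R_0\quad\Longleftrightarrow\quad F(o(x_4^{\bar p}))\ne F(o(\tilde x_4^{\bar p})).
\]
\end{itemize}
Each holds for comeager many $x$. For (a) use (T3) and the fact that $x\mapsto\tilde x$ is a homeomorphism. For (b) use corollary \ref{cor:avoid}. In (c) there are only countably many $F$ and $\bar p$ to consider. If $\bar p\notin R_0$, then the outputs are equal by \eqref{eq:registers}. If $\bar p\in R_0$, fix $y_0,\dots,y_4$. The outputs are then $h*D$ and $h*D'$ for distinct branches $D$ and $D'$ which do not depend on $h$. Fix also the values of $h$ at all nodes other than those which lie on $D'$ but not on $D$. This determines $h*D$. The remaining values parametrize $h*D'$ homeomorphically over a basic open set. As $F$ has meager fibers, $F(h*D')\ne F(h*D)$ for comeager many choices of them. Now (c) follows by Kuratowski--Ulam.

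By (a) and (T2), all the pairs $(x_i^{\bar p},g/q)$ and $(\tilde x_i^{\bar p},g/q)$ are typical.

\medskip\noindent\emph{Following the computation in $N$.}
Write $x_i$ and $\tilde x_i$ for the states reached when all four conditions are empty. Since $\delta(\emptyset,\emptyset)$ is undefined, $x_4$ and $\tilde x_4$ have the same output $z$, which is typical. Apply lemma \ref{lem:typical} to a branch in $\pi(\X[z])\setminus\pi(\X)$. We get a Borel map $F\in H$ with meager fibers such that $F(z)\in\pi(\X[z])$.

We now choose Borel maps $\Phi_4,\dots,\Phi_0$ in $H$ with $\Phi_i(x_i)\in\pi(\X[x_i])$. Start with $\Phi_4=F\circ o$, which works because $z\in\X[x_4]$. Suppose $\Phi_i$ is given, with $i\ge1$. By lemma \ref{lem:typical}(3), the realization $\X[x_{i-1}]\langle g\rangle$ is defined. It contains $x_{i-1}$ and $Z(g)$, hence $x_i$. So
\[
\pi(\X[x_i])\subseteq\pi(\X[x_{i-1}])[g].
\]
Thus $\Phi_i(x_i)$ is the value at $g$ of a name in $\pi(\X[x_{i-1}])$. By lemma \ref{lem:typical}(1), that name is $\Phi_{i-1}(x_{i-1})$ for some Borel map $\Phi_{i-1}\in H$. In other words, the equation
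\begin{equation}\label{eq:step}
\Phi_i(S_i(x',g'))=\Phi_{i-1}(x')^{g'}
\end{equation}
holds at $(x',g')=(x_{i-1},g)$.

Equation \eqref{eq:step} defines a Borel set in $H$. By (T1) it holds at every typical point of some neighborhood $O_i$ of $(x_{i-1},g)$. The maps $S_i$ are continuous on typical points, and $g/p\in[g\rest\beta]$ for $p\in\Qb_\beta$. So by induction on $i$, any neighborhood of $x_i$ contains $x_i^{\bar p}$ for all $\bar p\in\Qb_\beta^4$ once $\beta$ is large enough. In particular, for large $\beta$ we have $(x^{\bar p}_{i-1},g/p_i)\in O_i$ for all $\bar p\in\Qb_\beta^4$ and $1\le i\le4$. Four applications of \eqref{eq:step} give
\[
F(o(x_4^{\bar p}))=\bigl(\bigl((\tau^{g/p_1})^{g/p_2}\bigr)^{g/p_3}\bigr)^{g/p_4}\qquad\text{for all }\bar p\in\Qb_\beta^4,
\]
where $\tau=\Phi_0(x)\in\pi(\X[x])$.

The same argument applies to $\tilde x$, with the same $F$. After increasing $\beta$, it expresses $F(o(\tilde x_4^{\bar p}))$ in the same way using a name $\tilde\tau\in\pi(\X[\tilde x])$. By (c), the class $R_\beta$ consists of those $\bar p\in\Qb_\beta^4$ for which the two expressions differ. So $R_\beta$ is first-order definable in $(N,\tau,\tilde\tau,g)$.

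Finally, $\X[x]$, $\X[\tilde x]$, and $\X\langle g\rangle$ are all included in $\Uc[x]$. Hence $\tau,\tilde\tau,g\in\pi(\Uc[x])$, and so $R_\beta\in\pi(\Uc[x])$. By (b), $R_\beta\in\pi(\Uc)$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:copy}]
Choose a typical $g$, generic over each $\pi(\W_i)$, such that $A\notin\X\langle g\rangle$ and $B\notin\pi(\X)[g]$. Define $Z$ and $\delta$ from $g$ as above. Next choose $c\in\Cb_M(\Tb)$ generic over each $\W_i\langle g\rangle$, and put $\X'=\X\langle g\rangle[c]$. We require that $A\notin\X'$, that $B\notin\pi(\X')$, and that the partial function $\eta=c\circ\delta$ map $\Qb_\beta^2$ onto $M$ for every $\beta$. All these requirements are comeager, by fact \ref{fact:cohen}(3), corollary \ref{cor:avoid}, and lemma \ref{lem:unbounded}. Clause (1) holds, with upper bounds $\W_i\langle g\rangle[c]$.

Apply the transfer lemma to $\X'$ and the relation $c(s)=c(t)$. We get $\beta$ such that $\pi(\X')$ contains the class $C=\Qb_\beta^2\cap\dom\eta$ and the equivalence relation $\eta(n)=\eta(n')$ on $C$. Fix a global well-order in $\pi(\X')$, and let $j(m)$ be the least $n\in C$ with $\eta(n)=m$. Then $j$ is injective and $\ran j\in\pi(\X')$.

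Let $\Uc\supseteq\X'$ and $R\in\Uc$. Apply the transfer lemma to $\{(s,t):(c(s),c(t))\in R\}$. For some $\gamma\ge\beta$, the pullback of $R$ by $\eta\rest\Qb_\gamma^2$ is in $\pi(\Uc)$. Every equivalence class in $C$ meets $\Qb_\gamma^2$. So the pullback of $R$ by $\eta\rest C$ is also in $\pi(\Uc)$. Its restriction to $\ran j$ is $j''R$.
\end{proof}

\section{Recovering the model}\label{sec:recover}

We can now copy each model into the other. The next lemma shows that the round trip is a class.

\begin{lemma}\label{lem:inner}
Let $\X\in\Ef$ and let $f:M\to M$ be injective. Suppose $f''R\in\Uc$ whenever $\Uc\in\Ef$ extends $\X$ and $R\in\Uc$ is a binary relation. Then $f\in\X$.
\end{lemma}

\begin{proof}
For $x\in\Cb(V)$ let $C_x=\{m:x(m)=0\}$. If $x$ is generic, then the hypothesis applied to the identity relation on $C_x$ gives $f''C_x\in\X[x]$. By Baire category there are $\tau\in\X$ and a condition $p$ such that $f''C_x=\tau^x$ for comeager many $x\in[p]$. For $m\notin\dom p$, it follows that $f(m)$ is the unique $m'$ such that
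\[
p\cup\{(m,0)\}\forces m'\in\tau\qquad\text{and}\qquad p\not\forces m'\in\tau.
\]
So the restriction of $f$ to $V\setminus\dom p$ is in $\X$. Take an injection $\iota:V\to V\setminus\dom p$ in $\X$. Then $f\circ\iota\in\X$. Also $f''\iota=f\circ\iota\circ f^{-1}$ is in $\X$ by hypothesis. Hence $f=(f''\iota)^{-1}\circ(f\circ\iota)\in\X$.
\end{proof}

Say that an isomorphism $\sigma:M\to N$ \emph{governs} $\X\in\Ef$ if $\pi(\Uc)=\sigma\Uc$ for all $\Uc\in\Ef$ extending $\X$.

\begin{corollary}\label{cor:unique}
If $\sigma$ governs $\X$, $\sigma'$ governs $\X'$, and $\X$ and $\X'$ have a common upper bound $\W\in\Ef$, then $\sigma=\sigma'$.
\end{corollary}

\begin{proof}
By lemma \ref{lem:inner} the automorphism $\sigma^{-1}\circ\sigma'$ belongs to $\W$. By $\in$-induction in $(M,\W)$ it is the identity.
\end{proof}

\begin{lemma}\label{lem:governed}
In proposition \ref{prop:copy}, the realization $\X'$ can be chosen so that some isomorphism governs it.
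\end{lemma}

\begin{proof}
Apply the proposition. Then apply its mirror image to the image under $\pi$ of the resulting realization and of the two common upper bounds. We obtain $\X'$ satisfying clause (1), together with injections $j:M\to N$ and $k:N\to M$. For every $\Uc\in\Ef$ extending $\X'$, the map $j$ sends binary relations in $\Uc$ into $\pi(\Uc)$, and $k$ sends binary relations in $\pi(\Uc)$ into $\Uc$. By lemma \ref{lem:inner} and its mirror image, $k\circ j\in\X'$ and $j\circ k\in\pi(\X')$.

The class $\ran j\in\pi(\X')$ includes $\ran(j\circ k)$, so it is a proper class. By Global Choice, $\pi(\X')$ contains a bijection $\ell:\ran j\to N$. Then $b=\ell\circ j$ is a bijection from $M$ to $N$, and
\begin{equation}\label{eq:bij}
R\in\Uc\quad\Longleftrightarrow\quad b''R\in\pi(\Uc)
\end{equation}
for all such $\Uc$ and all binary relations $R$ on $M$. For the backward direction, note that $b''R\in\pi(\Uc)$ gives $j''R\in\pi(\Uc)$, then $(k\circ j)''R\in\Uc$, and then $R\in\Uc$. Using identity relations, \eqref{eq:bij} also holds for classes.

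In a realization, a class is proper exactly when the realization contains a bijection between it and $V$. So by \eqref{eq:bij}, the map $b$ matches the classes coextensive with sets of $M$ with those coextensive with sets of $N$. Let $E\in\pi(\X')$ be the image under $b$ of the membership relation of $M$. In $(N,\pi(\X'))$, the relation $E$ is extensional and set-like, and every set is the set of $E$-predecessors of some point. It is also well-founded there, by \eqref{eq:bij} and Foundation in $(M,\X')$.

Its Mostowski collapse $\kappa\in\pi(\X')$ therefore maps onto a transitive class which contains all its subsets. By $\in$-induction that class is $N$. So $\sigma=\kappa\circ b$ is an isomorphism from $M$ to $N$, and it governs $\X'$ by \eqref{eq:bij}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:master}]
Uniqueness is corollary \ref{cor:unique}. For existence, use lemma \ref{lem:governed} to find $\W_0\supseteq\X$ governed by some $\sigma$. Let $\Uc\in\Ef$ extend $\X$, and find $\W_1\supseteq\Uc$ governed by some $\sigma'$. A third use of the lemma gives a governed extension of $\X$ which has a common upper bound with each $\W_i$. So $\sigma'=\sigma$ by corollary \ref{cor:unique}.

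Suppose $A\in\Uc$ but $\sigma''A\notin\pi(\Uc)$. Lemma \ref{lem:governed} gives a governed $\Uc'\supseteq\Uc$ which has a common upper bound with $\W_1$ and satisfies $\sigma''A\notin\pi(\Uc')$. The isomorphism governing $\Uc'$ must be $\sigma$. But then $\sigma''A\in\sigma\Uc'=\pi(\Uc')$, a contradiction. Suppose instead that $A\notin\Uc$ but $\sigma''A\in\pi(\Uc)$. Choose $\Uc'$ in the same way, now with $A\notin\Uc'$. Then $\sigma''A\in\pi(\Uc')=\sigma\Uc'$ is again a contradiction. So $\pi(\Uc)=\sigma\Uc$.
\end{proof}

To reach uncountable realizations we need one more remark.

\begin{observation}\label{obs:countable}
Every $T$-realization is the directed union of the countable $T$-realizations below it. It is uncountable if and only if there is a strictly increasing $\omega_1$-chain of $T$-realizations below it. Such a chain can be taken to consist of countable realizations, all extending any given countable subrealization.
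\end{observation}

\begin{proof}
Take countable elementary submodels which contain all of $M$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:B}]
By observation \ref{obs:countable}, an isomorphism between the two cones restricts to an isomorphism between their countable members. These form Cohen closed families with least elements $\X$ and $\Y$. By theorem \ref{thm:master} the restriction is induced by a unique $\sigma$, and $\sigma\X=\Y$. Taking directed unions shows that $\sigma$ induces the whole isomorphism.

An isomorphism from $\rlzn TM$ to $\rlzn TN$ likewise preserves countability. So it is induced by an isomorphism from $M$ to $N$ on the cone above each countable member. Since these cones cover $\rlzn TM$, the remaining assertions follow.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:A}]
The countable realizations form a Cohen closed family, and so do the principal ones. Given $\X_0$ and $\X_1$ in either family, let $x$ be generic over each. Then
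\[
\X_0\subseteq\X_0[x]\supseteq\Def(M;x)\subseteq\X_1[x]\supseteq\X_1
\]
is a path within the family. By theorem \ref{thm:master} and corollary \ref{cor:unique}, a single $\sigma$ governs every member. The statement about all realizations follows by observation \ref{obs:countable}.
\end{proof}

\section{Definability among the $\GBC$-realizations}\label{sec:def}

In this section \emph{order-definable} means first-order definable in $\rlzn\GBC M$ with parameters. The defining formulas will never depend on $M$. We first interpret second-order arithmetic in the order, then define the relation ``$A\in\Uc$'', and finally use theorem \ref{thm:A} to remove the parameters. I abbreviate $\Def(M;z_0,z_1,\dots)$ to $\Def(z_0,z_1,\dots)$. An $\omega$-sequence is called generic over a base if each of its finite initial segments is.

\subsection{Coding arithmetic}

\begin{lemma}\label{lem:support}
Let $h\in\Cb(\Tb)$ be generic over a base $\Uc$, and let $D$ be a branch. If some $B\notin\Uc$ belongs to $\Uc[h_s]$ for every node $s\subseteq D$, then $D\in\Uc[h]$.
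\end{lemma}

\begin{proof}
For incompatible $s$ and $t$ we have $\Uc[h_s]\cap\Uc[h_t]=\Uc$. So $s\subseteq D$ if and only if $B\in\Uc[h_s]$. Write $B=\tau^h$ with $\tau\in\Uc$. It suffices to see that $B\in\Uc[h_s]$ is equivalent to the first-order statement
\[
\exists p\subseteq h\ \forall q\supseteq p\ \forall m\ \bigl(q\forces m\in\tau\ \Rightarrow\ p\cup(q\rest\Tb_s)\forces m\in\tau\bigr).
\]
If $B\in\Uc[h_s]$, take $p$ forcing that $\tau$ equals a name which mentions only conditions on $\Tb_s$. Conversely, given such $p$, the class $B$ consists of those $m$ such that $p\cup r\forces m\in\tau$ for some condition $r\subseteq h_s$.
\end{proof}

Fix a sequence $\langle a_n:n<\omega\rangle$ in $\Cb(\Ord)$ which is generic over $\Def(M)$. Put $\K_n=\Def(a_n)$ and $\W=\Def(a_n:n<\omega)$. By fact \ref{fact:cohen}(4), no $\K_n$ lies below the join of the others. The next lemma is a counterpart of the Slaman--Woodin coding \cite{SW86}.

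\begin{lemma}[Coding lemma]\label{lem:coding}
\leavevmode
\begin{enumerate}
\item The family $\{\K_n:n<\omega\}$ is order-definable.
\item Suppose $\Lc_n$, for $n<\omega$, are principal realizations included in one countable realization $\W'\supseteq\W$. Then the map $\K_n\mapsto\Lc_n$ is order-definable, by a formula which does not depend on the $\Lc_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose branches $D_n$ with $\K_n=\Def(D_n)$, and a sequence $\langle h^n:n<\omega\rangle$ in $\Cb(\Tb)$ generic over $\W$. Put
\[
\mathcal I=\Def(h^n:n<\omega),\qquad\mathcal J=\Def(h^n*D_n:n<\omega).
\]
I claim that a realization $\K\subseteq\W$ includes some $\K_n$ if and only if $\K\vee\mathcal I$ and $\mathcal J$ have a common lower bound which is not included in $\W$. The $\K_n$ are then the minimal realizations below $\W$ with this property.

If $\K_n\subseteq\K$, then $\Def(h^n*D_n)$ is such a lower bound, by lemma \ref{lem:label}(1). Conversely, let $B\notin\W$ belong to both $\K\vee\mathcal I$ and $\mathcal J$. Take $k$ such that $B$ lies in $\K[h^0,\dots,h^k]$ and in $\Def(h^i*D_i:i\le k)$. Let $n$ be least with $B\in\K[h^0,\dots,h^n]$, and put $\K'=\K[h^i:i<n]$. Then $B\notin\K'$. For each $s\subseteq D_n$, lemma \ref{lem:label}(3) shows that $B$ lies in the extension of $\W$ by $h^n_s$ and the $h^i$ with $i\le k$ and $i\ne n$. So $B\in\K'[h^n_s]$ by fact \ref{fact:cohen}(4). Lemma \ref{lem:support} now gives $D_n\in\K'[h^n]\cap\W=\K$.

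(2) Choose branches $z_n$ with $\Lc_n=\Def(z_n)$, and a sequence $\langle b_n:n<\omega\rangle$ in $\Cb(\Ord)$ generic over $\W'$. The points $b_m$ and $a_m+b_m$ together form a generic sequence over $\Def(M)$. So fact \ref{fact:cohen}(4) gives
\[
\Def(b_n)=\bigl(\K_n\vee\Def(a_m+b_m:m<\omega)\bigr)\cap\Def(b_m:m<\omega).
\]
Thus $\K_n\mapsto\Def(b_n)$ is order-definable. The sequence of the $b_n+z_n$ is also generic over $\W'$, so $\K_n\mapsto\Def(b_n+z_n)$ is order-definable in the same way. Finally,
\[
\bigl(\Def(b_n)\vee\Def(b_n+z_n)\bigr)\cap\W'=\Lc_n[b_n]\cap\W'=\Lc_n.\qedhere
\]
\end{proof}

Taking $\Lc_n=\K_{t(n)}$, we can define any function $t:\omega\to\omega$ on the $\K_n$. Use the two projections $t_0,t_1$ of a pairing function, along with $t_0+t_1$ and $t_0\cdot t_1$. This defines addition and multiplication on the $\K_n$.

Say that a tuple of parameters is an \emph{arithmetic code} if, when it is substituted into these formulas, the following hold.
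\begin{itemize}
\item The formulas define a family of realizations which is bounded above, with operations making it the nonnegative part of a discretely ordered ring.
\item No member of the family lies below the join of the others.
\item Induction holds for every subfamily of the form $\{\K:\K\subseteq\Uc\}$.
\end{itemize}
This is a first-order condition, and we have just constructed a tuple satisfying it. For any arithmetic code, every nonempty subfamily has the form $\{\K:\K\subseteq\Uc\}$, with $\Uc$ its join. So the coded model is standard. Let $\Uc$ represent the set of those $n$ such that the member numbered $n+1$ lies below $\Uc$. Then every real is represented. Thus every arithmetic code interprets full second-order arithmetic.

\subsection{Reading the classes of a realization}

Use the arithmetic code built from the $\K_n$. With one more parameter, fix a copy of $M$ with universe $\omega$, and identify $M$ with this copy. Classes, branches, and points of Cohen spaces are now reals. We may also use the quantifier ``for comeager many $x$'', since it says that some real codes a dense $G_\delta$ set on which the given formula holds.

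\begin{lemma}\label{lem:read}
The relation ``$A\in\Uc$'', between reals and realizations, is order-definable.
\end{lemma}

\begin{proof}
We first define the map $x\mapsto\Def(x)$ on a comeager subset of $\Cb(\Ord)$. Choose $(h^0,e^0,h^1,e^1)$ generic over $\W$, with $h^i\in\Cb(\Tb)$ and $e^i\in\Cb(\Ord)$. Let $\W'$ be the resulting extension, and let $(h^i)'$ be $h^i$ masked by $e^i$. By the coding lemma the maps $s\mapsto\Def(h^i_s)$ are order-definable.

Call $\Uc$ \emph{legible} if it has a common upper bound with $\W'$, and
\[
\Def(e^i)\not\subseteq\Uc\vee\Def((h^i)')\qquad\text{for }i=0,1.
\]
Say that a legible $\Uc$ \emph{displays} a branch $D$ if, for both $i$, the meet of $\{\Uc\vee\Def(h^i_s):s\subseteq D\}$ is strictly larger than $\Uc$. Both notions are order-definable.

A legible $\Uc$ displays every branch $D\in\Uc$. Indeed, $h^i*D$ belongs to the meet by lemma \ref{lem:label}(3). It does not belong to $\Uc$, since otherwise $e^i=(h^i*D)+((h^i)'*D)$ would belong to $\Uc\vee\Def((h^i)')$.

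Now let $x$ be generic over $\W'$. Then $(h^0,e^0,h^1,e^1)$ is generic over $\Def(x)$, so $\Def(x)$ is legible. By lemma \ref{lem:support}, each branch it displays lies in $\Def(x,h^0)\cap\Def(x,h^1)=\Def(x)$. By observation \ref{obs:branches}, it follows that $\Def(x)$ is the largest legible realization which displays only branches definable in $(M,x)$. Definability in $(M,x)$ is expressible in second-order arithmetic. So is genericity over $\W'$, using a real which enumerates $\W'$. Hence $x\mapsto\Def(x)$ is order-definable on the points generic over $\W'$.

Next, suppose that $\Uc\vee\Def(x)$ exists for comeager many $x$. Let $\mathrm{Br}(\Uc)$ consist of the branches $D$ such that
\[
\Def(x+D)\subseteq\Uc\vee\Def(x)\qquad\text{for comeager many }x.
\]
Every branch in $\Uc$ belongs to $\mathrm{Br}(\Uc)$. If $\Uc$ is countable, then $\mathrm{Br}(\Uc)$ is defined, and by fact \ref{fact:cohen}(3) it consists exactly of the branches in $\Uc$. So $\Uc$ is countable if and only if $\mathrm{Br}(\Uc)$ is defined and countable, and this is an order-definable condition. Finally, $A\in\Uc$ if and only if $A$ is definable in $(M,D)$ for some countable $\Uc'\subseteq\Uc$ and some $D\in\mathrm{Br}(\Uc')$.
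\end{proof}

\begin{proof}[Proof of theorem \ref{thm:C}]
Being a realization is a third-order property over $M$, which gives one translation. For the other, let $\varepsilon(A,\Uc)$ be the formula of lemma \ref{lem:read}. Call a tuple of parameters for it \emph{correct} if the following hold.
\begin{itemize}
\item It contains an arithmetic code, and the parameter used for the copy of $M$ represents a model $N\models\ZFC$ with universe $\omega$.
\item The map $\theta(\Uc)=\{A\subseteq N:\varepsilon(A,\Uc)\}$ is an order embedding of $\rlzn\GBC M$ into $\rlzn\GBC N$.
\item Every countable realization for $N$ is in the range of $\theta$.
\end{itemize}
These conditions quantify only over reals and members of the order. So correctness is first-order without parameters. By lemma \ref{lem:read}, correct tuples exist.

Consider any correct tuple. The chain criterion of observation \ref{obs:countable} shows that $\Uc$ is countable if and only if $\theta(\Uc)$ is. So by theorem \ref{thm:A}, the restriction of $\theta$ to the countable realizations is induced by an isomorphism $\sigma:M\to N$. Each $\theta(\Uc)$ is the union of the countable realizations below it. Hence $\theta(\Uc)=\sigma\Uc$ for all $\Uc$, and in particular $\theta$ is onto.

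It remains to simulate quantifiers over sets of reals. By Mycielski's theorem \cite[19.1]{Kec}, there is a continuous injection $r\mapsto x_r$ from $2^\omega$ to $\Cb_N(\Ord)$ such that every finite tuple of distinct values is generic over $\Def(N)$. Such a map is coded by a real, and being such a code is expressible in second-order arithmetic. For nonempty $S\subseteq2^\omega$, the collection $\Def(N;x_r:r\in S)$ is a directed union of realizations, hence a realization. By fact \ref{fact:cohen}(4) it contains $x_r$ exactly when $r\in S$. So $\{r:x_r\in\theta(\Uc)\}$ ranges over all nonempty sets of reals as $\Uc$ varies. The empty set can be treated as a separate case.

Thus, given a third-order formula $\psi$, we can express in the order that $N$ satisfies $\psi(\theta(\Uc_1),\dots,\theta(\Uc_n))$ for some correct tuple. Because $\theta$ is always induced by an isomorphism, this holds exactly when $M$ satisfies $\psi(\Uc_1,\dots,\Uc_n)$.
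\end{proof}

\section{Coda: the analogy to the Turing degrees}

Williams suggested that realizations should be compared with Turing ideals, and pointed to the failure of amalgamation as a difference between the two. The results here extend the comparison to the global structure. The failure of amalgamation does no harm because any two countable realizations have a generic in common. A second difference is that the underlying model can vary and can have automorphisms. By theorem \ref{thm:A}, these are the only symmetries of the order.

Countability cannot be dropped. As noted in \cite[section 1.5]{Wil}, a rather classless model has at most one $\GBC$-realization, and such models exist for every completion of $\ZFC$.

For strong theories two matters remain open. The proof of theorem \ref{thm:C} uses unions of $\omega$-chains as parameters, and these need not satisfy $\KM$.

\begin{question}
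Is every second-order property of a countable $\KM$-realizable model $M$ expressed by a first-order sentence about $\rlzn\KM M$?
\end{question}

Also, theorem \ref{thm:B} and corollary \ref{cor:unique} give one isomorphism of models for each connected component of $\rlzn\KM M$. The path used in the proof of theorem \ref{thm:A} passes through a principal realization, so it is not available for $\KM$.

\begin{question}
For which countable $M$ is $\rlzn\KM M$ connected?
\end{question}

\end{document}
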